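\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemman}[theoremn]{Lemma}
\newtheorem{propositionn}[theoremn]{Proposition}
\newtheorem{questionn}[theoremn]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Automorphisms of odd order and control of fusion]{On the control of fusion by subgroups invariant under a group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $2$-subgroup of a finite group $G$ and let $A$ be any group of automorphisms of $P$ of odd order. We prove that a subgroup $H\geq P$ controls $2$-fusion in $G$ if and only if $N_G(U)=C_G(U)N_H(U)$ for every $A$-invariant subgroup $U$ of $P$. The group $A$ need not act on $G$ or preserve fusion, and the result holds for all saturated fusion systems on $P$. The proof does not use the classification of finite simple groups. It also yields a classification-free proof of a stronger form of K{\i}zmaz's generalization of the Frobenius normal $p$-complement theorem, which answers a question of his. If $P$ has no characteristic subgroup of order $2$, we show that characteristic subgroups already detect $2$-nilpotency. Finally, using the classification, we prove the control theorem at every prime for coprime actions on $G$.
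\end{abstract}

\maketitle

\section{Introduction}

Groups are finite throughout. We follow \cite{Is} for groups and \cite{AKO} for fusion systems. When a group is studied together with a group of automorphisms, induction only gives information about invariant subgroups. So one needs local criteria whose test subgroups are invariant. The model is the following theorem of Thompson, a form of which lies behind his work on fixed point free automorphisms.

\begin{theorem*}[{\cite[Theorem 7.1]{Is}}]
Let $p$ be odd and let $P$ be a Sylow $p$-subgroup of $G$. If $C_G(Z(P))$ and $N_G(J(P))$ are $p$-nilpotent, then so is $G$.
\end{theorem*}

For $p=2$ this fails even if all nontrivial characteristic subgroups of $P$ are tested, as $S_4$ and $PSL(2,7)$ show. Substitutes such as Stellmacher's theorem \cite{St2} therefore assume that $S_4$ is not involved in $G$. K{\i}zmaz \cite[Theorem B]{K} found a criterion with no such restriction: if $A$ acts on $G$ with $(|A|,|G|)=1$, and all nontrivial $A$-invariant $p$-subgroups have $p$-nilpotent normalizers, then $G$ is $p$-nilpotent. For $p=2$ he used the classification of finite simple groups (CFSG), and he asked whether it can be avoided. We show that it can, and that his criterion reflects a general fact about $2$-fusion which needs neither coprimeness nor an action of $A$ on $G$.

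We first fix some terminology. If $P$ is a Sylow $p$-subgroup of $G$, then $\cF_P(G)$ denotes the fusion system of $G$ on $P$. A subgroup $H\geq P$ \textbf{controls $p$-fusion} in $G$ if $\cF_P(H)=\cF_P(G)$. By Frobenius' theorem, $G$ is $p$-nilpotent exactly when $P$ controls $p$-fusion. Two fusion systems $\cH\subseteq\cF$ on $P$ \textbf{agree on} a subgroup $U$ if $\Aut_\cH(U)=\Aut_\cF(U)$.

\begin{theorem}\label{A}
Let $\cH\subseteq \cF$ be saturated fusion systems on a $2$-group $P$, and let $A\leq\Aut(P)$ have odd order. If $\cH$ and $\cF$ agree on every $A$-invariant subgroup of $P$, then $\cH=\cF$.

In particular, if $P$ is a Sylow $2$-subgroup of $G$ and $P\leq H\leq G$, then $H$ controls $2$-fusion in $G$ if and only if $N_G(U)=C_G(U)N_H(U)$ for every $A$-invariant subgroup $U$ of $P$.
\end{theorem}

We stress that $A$ is not assumed to preserve $\cF$ or $\cH$. For example, $A$ may be induced by a complement to $P$ in $N_G(P)$, by a group of outer automorphisms of $G$, or by the Sylow normalizer in an unrelated group with the same Sylow $2$-subgroup. The hypothesis on $|A|$ cannot be dropped. Take $G=PSL(2,7)$ and $H=P\cong D_8$, and let $A$ have order $2$ and interchange the two four-subgroups of $P$. Then every nontrivial $A$-invariant subgroup has normalizer $P$ in $G$.

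The same method gives the following, which contains K{\i}zmaz's theorem.

\begin{theorem}\label{B}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $A\leq \Aut(P)$ be a $p'$-group. Assume that $N_G(U)$ is $p$-nilpotent whenever $1\neq U\leq P$ is characteristic in $P$, or is elementary abelian and $A$-invariant. Then $G$ is $p$-nilpotent.
\end{theorem}

In the absence of fixed points, the characteristic subgroups suffice at the prime $2$ as well.

\begin{theorem}\label{C}
Let $P$ be a Sylow $2$-subgroup of $G$, and assume that $C_P(A)=1$ for some $A\leq\Aut(P)$, of any order. Then $G$ is $2$-nilpotent if and only if $N_G(C)$ is $2$-nilpotent for every nontrivial characteristic subgroup $C$ of $P$.
\end{theorem}

Theorems \ref{A}, \ref{B} and \ref{C} do not depend on CFSG. The analogue of Theorem \ref{A} for odd $p$ and $p'$-groups $A$ is false (see Section 4). In the coprime setting of \cite{K}, however, the conclusion holds for every prime. For odd $p$ our proof of this does use CFSG.

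\begin{theorem}\label{D}
Let $A$ act on $G$ by automorphisms with $(|A|,|G|)=1$, and let $P$ be an $A$-invariant Sylow $p$-subgroup of $G$. If a saturated fusion system $\cH\subseteq\cF_P(G)$ on $P$ agrees with $\cF_P(G)$ on every $A$-invariant subgroup of $P$, then $\cH=\cF_P(G)$.
\end{theorem}

Theorem \ref{A} is a global counterpart of a local phenomenon from the pushing-up theory of Glauberman, Baumann, Niles and Stellmacher \cite{Gl,Ba,Ni,St}. If $C_L(O_2(L))\leq O_2(L)$ and $L/O_2(L)\cong SL(2,2^n)$, then a group of odd order acting on a Sylow $2$-subgroup of $L$ leaves invariant some nontrivial normal subgroup of $L$. Our parity argument for $n>1$ is adapted from this theory, and we also use Baumann's argument and a theorem on minimal parabolic groups from \cite{As,BHS}. Pushing up in fusion systems, with an extremal choice based on the Thompson subgroup, was carried out by Henke \cite{He} for minimal fusion systems. Dihedral groups arise from four-subgroups there and in \cite{AOV}. The main new points here are that no condition is placed on the local subsystems, and that the subgroup to be pushed up may have a normalizer in $P$ which is not $A$-invariant.

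The other problems raised in \cite{K} concern the Fitting series. We do not address them; see \cite{EGKR,EG} for work in that direction.

\section{The proofs of Theorems \ref{A} and \ref{B}}

Let $\cH\subseteq\cF$ be saturated fusion systems on a $p$-group $P$. Maps are written on the right. A morphism of $\cF$ is called \textbf{good} if it lies in $\cH$, and \textbf{bad} otherwise. We use the following standard facts from \cite[Parts I and II]{AKO}.
\begin{itemize}
\item For each $Q\leq P$, some morphism defined on $N_P(Q)$ takes $Q$ to a fully normalized subgroup. If $Q$ is fully normalized, then $\Aut_P(Q)$ is a Sylow $p$-subgroup of $\Aut_\cF(Q)$, and every isomorphism $\varphi\colon R\to Q$ extends to its extension subgroup $N_\varphi\geq RC_P(R)$.
\item (Alperin's theorem.) Every morphism is a composite of restrictions of automorphisms of fully normalized centric subgroups.
\item (The model theorem.) If $Q$ is fully normalized and centric, then $N_\cF(Q)$ is the fusion system of a group $M$ with $Q\unlhd M$ and $C_M(Q)\leq Q$.
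\item For $C\unlhd P$, let $PC_\cF(C)$ consist of the restrictions of those morphisms which are defined on a subgroup containing $C$ and act on $C$ as an element of $P$. Then $PC_\cF(C)$ and $PC_\cF(C)/C$ are saturated.
\end{itemize}

\begin{lemman}\label{centre}
Let $Z\leq Z(P)$ with $C_\cF(Z)\subseteq \cH$, and let $Z\leq R\leq P$. A morphism $\varphi\colon R\to P$ of $\cF$ is good if its restriction to $Z$ is good.
\end{lemman}

\begin{proof}[\textbf{Proof}]
The inverse of $\varphi|_Z$ extends to a good morphism $\psi$ defined on $C_P(Z^\varphi)\geq R^\varphi$. Then $\varphi\psi$ lies in $C_\cF(Z)$. So it is good, and hence so is $\varphi$.
\end{proof}

\begin{lemman}\label{reduction}
Let $A\leq \Aut(P)$, and assume that $\cH$ and $\cF$ agree on all $A$-invariant subgroups. Let $C\unlhd P$ be $A$-invariant, and put $\cF_1=PC_\cF(C)$ and $\cH_1=PC_\cH(C)$. Then $\cH_1/C$ and $\cF_1/C$ agree on all $A$-invariant subgroups of $P/C$. If $\cH_1/C=\cF_1/C$, then $N_\cF(C)\subseteq\cH$.
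\end{lemman}

\begin{proof}[\textbf{Proof}]
For $U\geq C$, the group $\Aut_{\cF_1}(U)$ consists of the elements of $\Aut_\cF(U)$ that act on $C$ as elements of $P$, and similarly for $\cH_1$. This gives the first assertion.

Assume that $\cH_1/C=\cF_1/C$, and let $Q\geq C$ be fully normalized in $\cF_1$. The kernel of the action of $\Aut_{\cF_1}(Q)$ on $Q/C$ induces a $p$-group on $C$. It is therefore a normal $p$-subgroup, and so it lies in $\Aut_P(Q)$. Thus $\cH_1$ and $\cF_1$ agree on $Q$. Every morphism of $\cF_1$ extends to a subgroup containing $C$, so $\cH_1=\cF_1$ by Alperin's theorem.

Now let $\varphi\colon R\to P$ be a morphism of $\cF$ with $C\leq R$ and $C^\varphi=C$. By hypothesis $\varphi|_C$ is good. As $R\leq N_{\varphi|_C}$, this restriction extends to a good morphism $\psi$ on $R$. Then $\psi^{-1}\varphi$ lies in $\cF_1=\cH_1$, and so $\varphi$ is good.
\end{proof}

From now until the proof of Theorem \ref{B}, let $p=2$. For a $2$-group $R$, let $\cA(R)$ be the set of elementary abelian subgroups of largest order, and let $m(R)$ be this order. The Thompson subgroup and the Baumann subgroup of $R$ are
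\[
J(R)=\langle\cA(R)\rangle,\qquad B(R)=C_R(\Omega_1(Z(J(R)))).
\]
The next definition refers only to the group $P$, so it is preserved by $\Aut(P)$.

\begin{definition*}
Let $W\leq P$ be elementary abelian, and put $E=C_P(W)$, $T=N_P(W)$ and $J=J(T)$. Let $q$ be a power of $2$. We call $W$ \textbf{natural over $\mathbb F_q$} if it has a $T$-invariant subgroup $W_0$, with $W_0=1$ when $q=2$, such that:
\begin{enumerate}
\item[(N1)] $W/W_0$ is a $2$-dimensional space over $\mathbb F_q$ on which $T/E$ acts faithfully by semilinear maps, and $JE/E$ acts as a Sylow $2$-subgroup of $SL(2,q)$;
\item[(N2)] $|W:C_W(J)|=q$;
\item[(N3)] $W\cap \Phi(E)\leq W_0$;
\item[(N4)] $N_P(J(E))=T$, and hence $N_P(E)=T$.
\end{enumerate}
\end{definition*}

For a second natural subgroup $W'$ we write $E'$, $T'$, and so on; primes never denote derived subgroups.

Let $W$ be natural. The elements of $T$ that act linearly are those of $JE$, and $C_W(J)$ is the preimage of the line fixed by $J$. Hence
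\begin{equation}\label{transv}
C_W(t)=C_W(J)\ \text{ and }\ [w,t]\notin W_0\qquad (t\in JE\setminus E,\ w\in W\setminus C_W(J)).
\end{equation}
If $X\in\cA(T)$, it follows that $|C_X(W)W|\geq |X|$, so that $C_X(W)W\in\cA(T)$. Consequently
\begin{equation}\label{AE}
W\leq J\quad\text{and}\quad \cA(E)=\{X\in\cA(J): W\leq X\}.
\end{equation}

\begin{lemman}\label{adjacent}
Let $W$ and $W'$ be natural over $\mathbb F_q$, with $J(T)=J(T')=J$ and $[W,W']\neq1$.
\begin{enumerate}
\item[(a)] $C_W(W')=C_W(J)$, and each involution of $JE\cap JE'$ centralizes $W$ or $W'$.
\item[(b)] Each $X\in\cA(J)$ contains exactly one of $W$ and $W'$.
\item[(c)] If $g\in N_P(J)$ and $[W,(W')^g]\neq 1$, then $(W')^g=W'$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
Both subgroups lie in $J$. By \eqref{transv}, $C_W(W')=C_W(J)$ and $C_{W'}(W)=C_{W'}(J)$. Comparing orders, we get $JE=W'E$ and $JE'=WE'$. Suppose that $t\in JE\cap JE'$ centralizes neither subgroup. Then $t=ww'c$ with $w\in W\setminus E'$, $w'\in W'\setminus E$ and $c\in E\cap E'$. So $t^2=[w,w']c^2$. Here $[w,w']\in W\setminus W_0$ and $c^2\in\Phi(E)$, and so $t^2\neq 1$ by (N3). This proves (a).

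By (a), each $X\in \cA(J)$ is the union of $C_X(W)$ and $C_X(W')$. So $X$ centralizes, and hence contains, one of $W$ and $W'$. Being abelian, it cannot contain both. This proves (b).

In (c), part (b) shows that $W'$ and $(W')^g$ lie in the same members of $\cA(J)$. By \eqref{AE}, $g$ normalizes $J(E')$, and so $g\in T'$ by (N4).
\end{proof}

Suppose now that $W$ is natural over $\mathbb F_2$. Then $|T:E|=2$, and we write $W=\langle z,w\rangle$ with $\langle z\rangle=C_W(T)$. Note that $z\notin\Phi(E)$. We put $\Delta=\langle W^{C_P(z)}\rangle$.

\begin{lemman}\label{dihedral}
Let $W$ be natural over $\mathbb F_2$, and let $\cW$ be its orbit under $\Aut(P)$.
\begin{enumerate}
\item[(a)] Either $\Delta=W$ and $C_P(z)=T$, or $\Delta$ is dihedral of order at least $8$ with centre $\langle z\rangle$.
\item[(b)] The subgroups $E'$, for $W'\in\cW$ with $z'=z$, form at most two conjugacy classes of $C_P(z)$.
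\item[(c)] If $W'\in \cW$ and $z'\neq z$, then $[\Delta,\Delta']=1$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
Put $P_0=C_P(z)$. Call a subgroup $R$ with $T\leq R\leq P_0$ \emph{admissible for $W$} if the class $w^R$ is a coset $wD$, where $D$ is a cyclic normal subgroup of $R$ containing $z$. In that case $w$ inverts $D$, and $|D|=|R:E|$ because $C_R(w)=E$. We first prove:

\smallskip
$(*)$ \emph{Let $W,W'\in\cW$ with $z=z'$, and let $R$ be admissible for both. Then either $E$ and $E'$ are conjugate in $R$, or $D=D'=\langle (ww')^2\rangle$.}
\smallskip

We have $|E|=|E'|$, and so $|D|=|D'|$. Every nontrivial subgroup of $D'$ contains $z$. Hence $D'\cap\Phi(E)=1$ and $D'\cap E=\langle z\rangle$. If some $u\in w'D'$ lies in $E$, then $[u,E]\leq D'\cap\Phi(E)=1$. In this case $E=C_R(u)$ is conjugate to $E'$.

Otherwise the normal subgroup $Y=\langle w'\rangle D'$ of $R$ meets $E$ in $\langle z\rangle$. Then $|w^Y|=|D|$, so $w^Y=wD$ and $D\leq [w,Y]\leq Y$. This forces $D=D'$, since the elements of $Y\setminus D'$ are involutions different from $z$. Now $w^D=w\Phi(D)$ is a proper subset of $w^Y$. Therefore $w^{w'}\notin w\Phi(D)$, and $(ww')^2$ generates $D$. This proves $(*)$.

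(a) The subgroup $T$ is admissible for $W$, with $D=\langle z\rangle$. Let $R<P_0$ be admissible, and choose $R_1=R\langle g\rangle\leq P_0$ with $|R_1:R|=2$. Then $R$ is also admissible for $W^g$. As $N_P(E)=T\leq R$, the subgroups $E$ and $E^g$ are not conjugate in $R$. By $(*)$, $D=D^g$ has index $2$ in $D_1=\langle ww^g\rangle$, and
\[
w^{R_1}=wD\cup w^gD=wD_1 .
\]
The group $D_1$ is the set of products of two elements of this class, so it is normal in $R_1$. Thus $R_1$ is admissible. By induction $P_0$ is admissible, and (a) follows. From now on, $D$ refers to $R=P_0$.

(b) Suppose that $W,W',W''\in\cW$ have the same involution $z$ and pairwise nonconjugate centralizers. By $(*)$ they have the same group $D$, and each of $(ww')^2$ and $(ww'')^2$ generates it. For $d\in D$ we have $(ww''d)^2=(ww'')^2d^2$. So after replacing $w''$ by a $P_0$-conjugate we may assume that $(ww')^2=(ww'')^2$. This says that $w^{w'}=w^{w''}$, that is, $w'w''\in E$. But $(w'w'')^2$ also generates $D$ by $(*)$. Hence $z\in\Phi(E)$, a contradiction.

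(c) By (a), $N_P(\Delta)=C_P(z)$. We first prove (c) under the following extra assumption: some subgroup $R$ of $P$ contains $C_P(z)$ and $C_P(z')$, distinct $R$-conjugates of $\Delta$ commute, and distinct $R$-conjugates of $\Delta'$ commute.

Suppose that $\Delta=W$. Then $Y=\langle (W')^R\rangle$ is an abelian normal subgroup of $R$. If $Y\not\leq E$, then $N_{YE}(E)>E$, and so $Y\cap T\not\leq E$. In that case $z\in[W,Y]\leq Y$, whence $Y\leq C_P(z)=T$. In either case $[W,W']\leq\langle z\rangle$. By symmetry $[W,W']\leq \langle z'\rangle$, and so $[W,W']=1$.

Suppose next that $|\Delta|\geq8$, and assume that $w$ does not centralize $z'$. Then $\Delta'$ and $(\Delta')^w$ generate their direct product. Take $y\in\Delta'$ of order $4$. The element $ww^y=(y^{-1})^wy$ has order $4$ and square $z'(z')^w$. In particular $w$ and $w^y$ do not commute, so $\Delta^y=\Delta$. Hence $ww^y\in\Delta$ and $z'(z')^w=z$. Now $yy^w$ centralizes $w$ and has square $z$. This gives $z\in\Phi(E)$, which is false. So $w\in C_P(z')$, and therefore $[w,w']\in D'$. By symmetry $[w,w']\in D\cap D'=1$. The same argument applies to any elements of $wD$ and $w'D'$, so $[\Delta,\Delta']=1$.

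It remains to show that the extra assumption holds with $R=P$. Choose a chain $P_0<P_1<\dots<P_n=P$ in which each index is $2$. Assume that distinct $P_i$-conjugates of $\Delta$ commute; this is vacuous for $i=0$. For $g\in P_{i+1}\setminus P_i$ we have $z^g\neq z$, and the extra assumption holds for $W$ and $W^g$ with $R=P_i$. So $[\Delta,\Delta^g]=1$. By induction, distinct $P$-conjugates of $\Delta$ commute. The same is true of $\Delta'$, and the proof is complete.
\end{proof}

To produce natural subgroups we need two known theorems, both proved without CFSG. For odd $n$, the natural module of $S_n$ is the even weight submodule of its permutation module over $\mathbb F_2$.

\begin{theoremn}[{\cite{As}, \cite[\S5]{BHS}}]\label{FF}
Let $T$ be a Sylow $2$-subgroup of a group $L$ with $C_L(O_2(L))\leq O_2(L)$. Assume that $T$ lies in a unique maximal subgroup of $L$, and that neither $\Omega_1(Z(T))$ nor $J(T)$ is normal in $L$. Put $V=\Omega_1(Z(O_2(L)))$ and $\ov L=L/C_L(V)$. Then there are subgroups $\ov L_1,\dots,\ov L_k$, permuted transitively by $\ov T$, such that
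\[
\ov L=(\ov L_1\times\dots\times\ov L_k)\ov T,\qquad \ov{J(T)}\leq \ov L_1\cdots\ov L_k,\qquad [V,\ov L_i,\ov L_j]=1\quad(i\neq j).
\]
Moreover $\ov L_i\cong SL(2,2^n)$ or $S_{2^n+1}$, and $[V,\ov L_i]/C_{[V,\ov L_i]}(\ov L_i)$ is a natural module for $\ov L_i$.
\end{theoremn}

\begin{theoremn}[{\cite{Ba,Ni}; see \cite[Theorem 1]{St}}]\label{PU}
Let $K$ be a group with $C_K(O_2(K))\leq O_2(K)$, such that the Frattini quotient of $K/O_2(K)$ is $SL(2,2^n)$. Assume that no nontrivial characteristic subgroup of a Sylow $2$-subgroup of $K$ is normal in $K$. Then $K$ has exactly one noncentral chief factor within $O_2(K)$.
\end{theoremn}

\begin{propositionn}\label{exist}
Assume that $\cH\neq\cF$, and that $N_\cF(C)\subseteq\cH$ for every nontrivial characteristic subgroup $C$ of $P$. Then $P$ has a subgroup $W$, natural over some $\mathbb F_q$, with the following properties.
\begin{enumerate}
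\item[(a)] There is a bad $\varphi\in\Aut_\cF(E)$ of odd order with $[E,\varphi]\leq W$.
\item[(b)] If $q>2$, or if $\langle W^P\rangle$ is abelian, then $J(T)=J(P)$.
\item[(c)] If $q>2$, then $\Aut_\cF(J(T))$ is not a $2$-group.
\end{enumerate}
\end{propositionn}

\begin{proof}[\textbf{Proof}]
Put $Z=\Omega_1(Z(P))$. By hypothesis, Lemma \ref{centre} applies to $Z$. For $R\leq P$ define
\[
j(R)=(m(R),|J(R)|),\qquad v(R)=(m(R),|J(R)|,|B(R)|),
\]
and order these tuples lexicographically. Both are monotone in $R$, and $v(B(R))=v(R)$. If $R\leq S$ and $v(R)=v(S)$, then $B(R)=B(S)$.

Let $\cB$ be the set of subgroups of $P$ that contain $Z$ and have a bad automorphism. It is nonempty by Alperin's theorem. Let $v_0$ be the largest value of $v(N_P(Q))$ for $Q\in\cB$. We proceed in steps.

\medskip
\textbf{1)} \emph{Let $R\leq P$ with $v(R)\geq v_0$. Then no characteristic subgroup of $B(R)$ lies in $\cB$, and every morphism defined on $R$ is good.}
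\smallskip

Let $C$ be characteristic in $B(R)$. If $v(R)=v(P)$, then $C$ is characteristic in $P$, and so $C\notin\cB$. Suppose that $v(R)<v(P)$, and put $N=N_P(B(R))$. If $v(N)=v(R)$, then $B(N)=B(R)$, so $N_P(N)=N$ and $N=P$, which is not the case. Hence $v(N_P(C))\geq v(N)>v_0$, and again $C\notin\cB$.

A morphism defined on $R$ is a composite of restrictions of automorphisms of centric subgroups $S$ with $v(S)\geq v_0$. For such $S$ we have $Z\leq B(S)$ and $B(S)\notin\cB$. So all $\cF$-automorphisms of $S$ are good by Lemma \ref{centre}.

\medskip
\textbf{2)} \emph{The choice of $Q$ and $L$.}
\smallskip

Choose $Q\in\cB$ so that the tuple
\[
\bigl(v(N_P(Q)),\ j(Q),\ |N_P(Q)|,\ |Q|\bigr)
\]
is lexicographically maximal. Put $T=N_P(Q)$, $J=J(T)$ and $B=B(T)$. Thus $v(T)=v_0$.

Take a morphism $\alpha$ on $T$ with $Q^\alpha$ fully normalized. It is good by Step 1, so $Q^\alpha$ has a bad automorphism. This extends to $Q^\alpha C_P(Q^\alpha)$, which therefore lies in $\cB$. By maximality $|N_P(Q^\alpha)|=|T|$ and $C_P(Q^\alpha)\leq Q^\alpha$. So $Q$ is fully normalized and centric.

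Let $M$ be a model of $N_\cF(Q)$, with Sylow subgroup $T$. Let $M_0$ be the subgroup of elements that induce good automorphisms of $Q$. By Lemma \ref{centre}, $\langle T,C_M(Z)\rangle\leq M_0<M$, and
\begin{equation}\label{inB}
Z\leq R\leq T\ \text{ and }\ N_M(R)\not\leq M_0\quad\Longrightarrow\quad R\in\cB.
\end{equation}
Also $N_M(T)\leq M_0$ by Step 1. Choose $L\leq M$ minimal subject to $T\leq L\not\leq M_0$. Then $L\cap M_0$ is the only maximal subgroup of $L$ containing $T$. By \eqref{inB} and the choice of $Q$, we have $O_2(L)=Q$.

Put $V=\Omega_1(Z(Q))\geq Z$ and $\ov L=L/C_L(V)$. Let $N$ be the preimage of $O_2(\ov L)$. Then $N\leq TC_L(V)\leq M_0$ and $L=N\,N_L(T\cap N)$. The minimality of $L$ gives $T\cap N\unlhd L$. Hence
\[
C_T(V)=Q\quad\text{and}\quad O_2(\ov L)=1 .
\]
By \eqref{inB} and Step 1, $J$ is not normal in $L$. Neither is $\Omega_1(Z(T))$, since otherwise $L=C_L(\Omega_1(Z(T)))N_L(T)\leq M_0$ by the Frattini argument. So Theorem \ref{FF} applies, and we use its notation.

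\medskip
\textbf{3)} \emph{We have $k=1$ and $\ov L_1\cong SL(2,q)$, acting naturally, and $\ov J$ is a Sylow $2$-subgroup of $\ov L_1$.}
\smallskip

We regard $S_3$ as $SL(2,2)$, so that $n\geq 2$ in the symmetric case. By an \emph{atom} we mean a subgroup $\ov T\cap\ov L_i$ in the linear case, and a subgroup generated by a transposition of some $\ov T\cap \ov L_i$ in the symmetric case. The atoms generate their direct product, and $\ov T$ permutes them transitively.

Let $N_i$ be the natural module of $\ov L_i$ given by Theorem \ref{FF}. If $Y\leq \ov T\cap\ov L_i$ is elementary abelian, then $|N_i:C_{N_i}(Y)|\geq|Y|$, with equality only if $Y$ is a product of atoms. This is clear in the linear case. In the symmetric case, let $Y$ have orbits of lengths $2^{a_s}$ on the points. Then $C_{N_i}(Y)$ has codimension $\sum(2^{a_s}-1)$, while $\log_2|Y|\leq\sum a_s$, and the claim follows.

Let $X\in\cA(T)$, and let $Y_i$ be the projection of $\ov X$ to $\ov L_i$. The group $C_X(V)V$ is elementary abelian, and $N_1\oplus\dots\oplus N_k$ is a section of $V$. Therefore
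\[
|\ov X|\geq|V:C_V(X)|\geq\prod_i|N_i:C_{N_i}(Y_i)|\geq\prod_i|Y_i|\geq|\ov X| .
\]
So $\ov X$ is a product of atoms. Since $1\neq\ov J\unlhd\ov T$, the group $\ov J$ is the product of all the atoms.

Fix an atom $Y\leq\ov L_1$. In the linear case put $\ov F=\ov L_1$. In the symmetric case, let $\ov F\leq\ov L_1$ be the symmetric group on the two points moved by $Y$ and the point fixed by $\ov T\cap\ov L_1$. In both cases $\ov F\cong SL(2,q)$ for some $q$, with Sylow $2$-subgroup $Y$. Also $\langle \ov F,\ov T\rangle=\ov L$, and so $\ov F\not\leq\ov{L\cap M_0}$.

Put $W=[V,O^2(\ov F)]$ and $W_0=C_W(\ov F)$. Then $W/W_0$ is a natural module for $\ov F$, and $W_0=1$ if $q=2$. Every atom other than $Y$ centralizes $\ov F$ and $W$. So each $X\in\cA(T)$ acts on $W$ either trivially or as $Y$. In the second case
\[
q\leq |W:C_W(X)|\leq|X:C_X(W)|=q .
\]
It follows that
\begin{equation}\label{repl}
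|W:C_W(J)|=q,\qquad\text{and}\qquad C_X(W)W\in\cA(T)\ \text{ for all }X\in\cA(T).
\end{equation}
In particular $C_W(J)\leq\Omega_1(Z(J))$, so $B$ centralizes an element $u\in C_W(J)\setminus W_0$. Now $\ov L_1$ is the only factor that moves $u$. In the symmetric case, $Y$ is the only atom of $\ov L_1$ for which $[N_1,Y]$ is spanned by the image of $u$. Hence $B$ normalizes $Y$ in both cases.

Suppose that there is an atom other than $Y$. Let $Q_1$ be the preimage in $T$ of the product of all such atoms. Then $B$ normalizes $Q_1$, and $\ov F$ centralizes $\ov Q_1$. As $Q_1$ is a Sylow $2$-subgroup of $Q_1C_L(V)$, the Frattini argument gives $\ov F\leq\ov{N_L(Q_1)}$. So $Q_1\in\cB$ by \eqref{inB}, and $v(N_P(Q_1))\geq v(B)=v_0$. Choose $X\in\cA(T)$ with $\ov X\not\leq Y$. Then $C_X(W)W$ is a member of $\cA(T)$ that lies in $Q_1$ but not in $Q$. Thus $j(Q_1)>j(Q)$, contrary to the choice of $Q$. So $Y$ is the only atom, and Step 3 follows, with $\ov F=\ov L_1$.

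\medskip
\textbf{4)} \emph{We have $C_P(W)=Q$ and $N_P(W)=T$, and \textup{(N1), (N2)} and \textup{(N4)} hold. Moreover $\ov B=\ov J$.}
\smallskip

Since $\ov F\unlhd\ov L=\ov F\,\ov T$, the group $T$ normalizes $W$ and $W_0$, and acts semilinearly on $W/W_0$. The kernel of $\ov T$ in this action lies in $C_{\ov T}(\ov F)\leq O_2(\ov L)=1$. So $C_T(W)=Q$. Thus $Q$ is self-normalizing in the $2$-group $C_P(W)$, which gives $C_P(W)=Q$ and $N_P(W)=T$. Now (N1) holds, and (N2) is part of \eqref{repl}.

By \eqref{inB}, $J(Q)\in\cB$. Also $j(J(Q))=j(Q)$ and $N_P(J(Q))\geq T$. The choice of $Q$ forces $N_P(J(Q))=T$, which is (N4). Finally, $B$ fixes the line $C_W(J)/W_0$ pointwise. So $B$ acts linearly, and $\ov B=\ov J$.

\medskip
\textbf{5)} \emph{Conditions \textup{(N3), (a)} and \textup{(c)} hold.}
\smallskip

Let $F\leq L$ be minimal among the subgroups that contain $S=QJ$ and have image $\ov F$. Then $S$ is a Sylow $2$-subgroup of $F$, and $C_F(V)/Q$ has odd order. A supplement to $C_F(V)/Q$ in $F/Q$ has odd index, so it contains a conjugate of $S/Q$. The minimality of $F$ therefore gives $C_F(V)/Q=\Phi(F/Q)$. It also gives $F=Q\langle J^F\rangle$. The group $N_F(S)$ normalizes $J$ and induces a Borel subgroup of $\ov F$ on $W\leq J$. This proves (c).

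Put $K=\langle B^F\rangle$ and $Q_0=B\cap Q$. We use Baumann's argument to show that $B$ is a Sylow $2$-subgroup of $K$. Let $V_1=\Omega_1(Z(J(Q)))$ and $Z_1=\Omega_1(Z(J))$. By \eqref{repl}, $\cA(Q)\subseteq\cA(T)$, and
\[
Z_1W\leq V_1\leq C_X(W)W\qquad\text{for all }X\in\cA(T).
\]
So $J$, and hence $\langle J^F\rangle$, centralizes $V_1/W$. Therefore $Z_1W\unlhd F$, and $Q_0=C_Q(Z_1W)\unlhd F$. From $[Q,B]\leq Q_0$ we now get $[Q,K]\leq Q_0$. Thus $K/Q_0$ has the abelian Sylow $2$-subgroup
\[
(S\cap K)/Q_0=B/Q_0\times(Q\cap K)/Q_0 .
\]
Its normalizer centralizes the second factor, and normalizes the first because $B=B(S\cap K)$. So the focal subgroup lies in $B/Q_0$. By transfer, there is a homomorphism from $K$ onto $(S\cap K)/B$ with $B$ in its kernel. But $K=\langle B^K\rangle$, since $F=QK$. Hence $S\cap K=B$. It follows that $K/Q_0\cong F/Q$ and $O_2(K)=Q_0$. As $K\unlhd F$ and $C_F(Q)\leq Q$, we also have $C_K(Q_0)\leq Q_0$.

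Let $C$ be the largest characteristic subgroup of $B$ that is normal in $K$. Suppose that $C_B(C)\leq Q_0$. Then $C_B(C)=C_{Q_0}(C)$ is normal in $K$ and characteristic in $B$, so $Z\leq C_B(C)\leq C$. Since $K\not\leq M_0$, we get $C\in\cB$, contrary to Step 1. Hence $C_B(C)\not\leq Q_0$. The image of $C_K(C)$ in $\ov F$ is then a normal subgroup of even order, so it is all of $\ov F$. As $\ov F$ is the Frattini quotient of $K/Q_0$, we obtain $K=C_K(C)Q_0$. Thus $O^2(K)$ centralizes $C$.

An element of odd order in $K$ that centralizes $Q_0/C$ now centralizes $Q_0$, and so is trivial. Hence $K/C$ satisfies the hypotheses of Theorem \ref{PU}, and $K$ has only one noncentral chief factor within $Q_0$. This factor is $W/W_0$. Together with $[Q,K]\leq Q_0$, this gives
\[
[Q,O^2(K)]\leq W.
\]
Since $K=BO^2(K)\not\leq M_0$, some element of odd order in $K$ lies outside $M_0$. It induces an automorphism $\varphi$ as in (a). As $W\leq\Omega_1(Z(Q))$, the group $O^2(K)$ fixes the square of each element of $Q$. So it centralizes $\Phi(Q)$, and (N3) follows.

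\medskip
\textbf{6)} \emph{Condition \textup{(b)} holds.}
\smallskip

We first note that
\begin{equation}\label{abel}
J\leq R\leq P\ \text{ and }\ \langle W^R\rangle\text{ abelian}\quad\Longrightarrow\quad J(R)=J.
\end{equation}
Indeed, $\langle W^R\rangle Z$ lies between $W$ and $Q$, so it is $\varphi$-invariant. It belongs to $\cB$ by Lemma \ref{centre}, and $R$ normalizes it. So $v(R)\leq v(T)$, and hence $J(R)=J$. This settles the case where $\langle W^P\rangle$ is abelian.

Now let $q>2$, and suppose that $J\neq J(P)$. Put $N=N_P(J)$. As in Step 1, $J(N)\neq J$, so there is $X\in\cA(N)$ with $X\not\leq J$. By \eqref{abel} applied to $JX$, there is $x\in X$ such that $W'=W^x$ does not commute with $W$. Put $X_1=N_X(W)$, and choose $Y$ of index $2$ in $X$ with $X_1\leq Y$ and $x\notin Y$. By Lemma \ref{adjacent}(c), the group $\langle W^Y\rangle$ is abelian, and $W'$ centralizes $W^y$ for all $y\in Y\setminus X_1$. In particular $J(JY)=J$ by \eqref{abel}.

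An element of $X_1\cap JQ$ commutes with $x$. So it lies in $JQ^x$, and it centralizes $W$ if and only if it centralizes $W'$. By Lemma \ref{adjacent}(a), it centralizes both. Thus $X_1/C_{X_1}(W)$ embeds in $\Aut(\mathbb F_q)$, and has order at most $2$. If it is generated by an involution $t$, then $t$ is not linear, so it acts nontrivially on $W/C_W(J)$. Hence $uu^t\notin C_W(J)$ for some $u\in W$. In either case $X_1$ fixes some $w\in W\setminus C_W(J)$.

Let $e$ be the product of the elements $w^y$, where $y$ runs over a transversal of $X_1$ in $Y$. Then $e\in J$, $e^2=1$, and $e$ centralizes $Y$ and $W$ but not $W'$. So $e^x\neq e$ and $e\notin X$. Hence $\langle Y,e\rangle$ is an elementary abelian subgroup of $JY$ of order $|X|=m(N)$, and so it lies in $J(JY)=J$. Thus $Y\leq X_1\cap J$, and $Y$ centralizes $W$. Also $Y\cap W\leq W\cap W'\leq C_W(J)$. So $YW$ is an elementary abelian subgroup of $N$ of order at least $q|Y|>|X|$. This contradiction finishes the proof.
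\end{proof}

\begin{propositionn}\label{witness}
Assume the hypotheses of Proposition \ref{exist}, and let $A\leq \Aut(P)$ have odd order. Then some $A$-invariant elementary abelian subgroup of $P$ has a bad automorphism of odd order.
\end{propositionn}

\begin{proof}[\textbf{Proof}]
Let $W$ and $\varphi$ be as in Proposition \ref{exist}. We claim that, after conjugating them by an element of $P$, we have $[W,W^a]=1$ for all $a\in A$.

Let $q>2$. Then $J(N_P(W^a))=J(P)$ for all $a\in A$. Suppose that $[W,W^a]\neq1$, and fix $X\in\cA(P)$. By Lemma \ref{adjacent}(b), $X$ contains exactly one of any two consecutive terms of the sequence $W,W^a,W^{a^2},\dots$. This is impossible, because $a$ has odd order.

Let $q=2$. The group $C_A(z)$ acts on $C_P(z)$ and permutes the classes in Lemma \ref{dihedral}(b). There are at most two of them, so it fixes the class of $E$. By Glauberman's lemma \cite[Lemma 3.24]{Is}, it fixes a member of that class, which we may take to be $E$. If $a\in C_A(z)$, then $C_P(W^a)=E\geq W$. If $a\notin C_A(z)$, then $[W,W^a]=1$ by Lemma \ref{dihedral}(c). This proves the claim.

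Now $U=\langle W^A\rangle\,\Omega_1(Z(P))$ is elementary abelian and $A$-invariant, and $W\leq U\leq E$. Since $[E,\varphi]\leq W$, the map $\varphi$ restricts to an automorphism of $U$. This restriction is bad by Lemma \ref{centre}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Take a counterexample with $|P|$ minimal, and let $C\neq1$ be characteristic in $P$. The theorem holds for $P/C$, so $N_\cF(C)\subseteq\cH$ by Lemma \ref{reduction}. Proposition \ref{witness} now gives an $A$-invariant subgroup on which $\cH$ and $\cF$ do not agree, a contradiction. The statement for groups is the case $\cH=\cF_P(H)$, $\cF=\cF_P(G)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
For odd $p$, this follows from Thompson's theorem quoted in the introduction. Let $p=2$, and suppose that $G$ is not $2$-nilpotent. Then $\cH=\cF_P(P)$ and $\cF=\cF_P(G)$ satisfy the hypotheses of Proposition \ref{exist}. By Proposition \ref{witness}, there is an $A$-invariant elementary abelian subgroup $U$ such that $N_G(U)/C_G(U)$ is not a $2$-group. So $U\neq1$ and $N_G(U)$ is not $2$-nilpotent, a contradiction.
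\end{proof}

\section{The proofs of Theorems \ref{C} and \ref{D}}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Subgroups of $2$-nilpotent groups are $2$-nilpotent, so one implication is clear. Suppose that all the groups $N_G(C)$ are $2$-nilpotent but $G$ is not. We shall find a nontrivial element of $P$ fixed by $\Aut(P)$.

Apply Proposition \ref{exist} to $\cF_P(P)\subset\cF_P(G)$. Since $N_G(J(P))$ is $2$-nilpotent, parts (b) and (c) force $q=2$. We use the notation of Lemma \ref{dihedral}. Let $W'\in\cW$ with $z'\neq z$, so that $\Delta'\leq E$. We claim that $z'\in\Phi(E)$. This is clear if $|\Delta'|\geq8$.

Assume then that $\Delta=W$. By Lemma \ref{dihedral}, $\langle W^P\rangle$ is abelian, and so $J(T)=J(T')=J(P)$. Choose $X\in\cA(P)$ with $[W',X]=\langle z'\rangle$. If $C_X(W)$ centralizes $W'$, then $W'\leq C_X(W)W$, because the latter group lies in $\cA(P)$. This gives $[W',X]\leq[W,X]\leq\langle z\rangle$, which is false. Hence $z'\in[W',C_X(W)]\leq\Phi(E)$, as claimed.

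The distinct images of $z$ under $\Aut(P)$ commute with one another, so their product is fixed by $\Aut(P)$. By the claim, this product lies in $z\Phi(E)$. It is therefore nontrivial, contrary to $C_P(A)=1$.
\end{proof}

The next lemma is the only place where we use CFSG.

\begin{lemman}\label{simple}
Let $A$ act on a nonabelian simple group $S$ with $(|A|,|S|)=1$. Let $p$ be odd, and let $Q$ be an $A$-invariant Sylow $p$-subgroup of $S$. Then $\cF_Q(S)$ is generated by the groups $\Aut_S(R)$, where $R$ is $A$-invariant and $Z(Q)\leq R\leq Q$.
\end{lemman}

\begin{proof}[\textbf{Proof}]
By the fusion theorems of Burnside and Alperin, we may assume that $Q$ is nonabelian and is not centralized by $A$. Then $S$ is a group of Lie type ${}^d\Sigma(r^n)$. Up to conjugacy, $A$ induces a group of field automorphisms of odd order $n$, whose fixed points in the universal version of $S$ form ${}^d\Sigma(r)$; see \cite[\S\S2.5, 4.9]{GLS}.

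Suppose that $p$ is the defining characteristic. By the theorems of Alperin and Borel--Tits, $\cF_Q(S)$ is generated by the groups $\Aut_S(O_p(L))$, where $L$ runs over the proper parabolic subgroups containing $N_S(Q)$. Field automorphisms preserve each conjugacy class of parabolic subgroups, and each class has just one member containing $N_S(Q)$. So each $O_p(L)$ is $A$-invariant. It also contains $Z(Q)$, and we are done.

Suppose that $p$ is not the defining characteristic. As $Q$ is nonabelian, $p$ divides the order of the Weyl group of $\Sigma$ by \cite[Theorem 4.10.2]{GLS}. We claim that every odd prime $s<p$ divides $|S|$. If $S$ is classical and $\Sigma$ has rank $l$, then $p\leq l+1$. So $s-1$ is even and at most $l$, and $r^{n(s-1)}-1$ is a factor in the order formula for $S$. The claim follows from Fermat's little theorem. If $S$ is exceptional, then $p\leq7$, and the claim is immediate from the order formulas.

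Hence $n$ is coprime to $p(p-1)$. It follows that $(x^n-1)/(x-1)$ is prime to $p$ for every integer $x\neq1$. The ratio of the orders of the universal groups ${}^d\Sigma(r^n)$ and ${}^d\Sigma(r)$ is a power of $r$ times a product of such numbers and their inverses, with $x=\pm r^i$. So $C_S(A)$ contains a Sylow $p$-subgroup of $S$. All $A$-invariant Sylow $p$-subgroups are conjugate under $C_S(A)$ by \cite[Theorem 3.23]{Is}. Thus $A$ centralizes $Q$, contrary to our assumption.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
We use induction on $|P|$, and may assume that $P\neq1$. By Theorem \ref{A}, we may also assume that $p$ is odd. Put $\cF=\cF_P(G)$. If $1\neq C\unlhd P$ is $A$-invariant, then $PC_\cF(C)/C$ is the fusion system of $PC_G(C)/C$, on which $A$ acts coprimely. So $N_\cF(C)\subseteq\cH$ by induction and Lemma \ref{reduction}.

Factoring out $O_{p'}(G)$ does not change $\cF$, so let $O_{p'}(G)=1$. Let $N$ be a minimal $A$-invariant normal subgroup of $G$, and put $Q=P\cap N\neq1$. If $N=Q$, then $\cF=N_\cF(Q)\subseteq\cH$. So we may assume that $N=S_1\times\dots\times S_k$ with each $S_i$ nonabelian simple. Put $Q_i=Q\cap S_i$ and $Z=Z(P)\cap N$. Then $Z\neq1$ is $A$-invariant, so Lemma \ref{centre} applies to it.

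By that lemma and Alperin's theorem, it is enough to show that every morphism defined on $Z$ is good. We have $G=N_G(Q)N$, and $N_G(Q)$ induces good automorphisms of $Q$. So it is enough to show that every morphism of $\cF_Q(N)$ is good.

By Lemma \ref{simple}, $\cF_Q(N)$ is generated by the automorphisms of subgroups $R\times\prod_{j\neq i}Q_j$ induced by elements $s\in N_{S_i}(R)$, where $R$ is $N_A(S_i)$-invariant and $Z(Q_i)\leq R\leq Q_i$. Given such $R$ and $s$, put $U=\langle R^A\rangle Z(Q)$. This subgroup is $A$-invariant and contains $Z$. It is the direct product of $R$ and subgroups of the other factors $S_j$, so $s$ normalizes it. By hypothesis, conjugation by $s$ is good on $U$, and in particular on $Z$. By Lemma \ref{centre}, it is good on $R\times\prod_{j\neq i}Q_j$. This completes the proof.
\end{proof}

\section{A question about odd primes}

For odd $p$, the coprimeness in Theorem \ref{D} cannot be weakened to $p\nmid|A|$. Let $G=SL(3,p)$ and $H=N_G(P)$, and let $A$ be generated by a graph automorphism of order $2$ that normalizes $P$. Then $A$ interchanges the unipotent radicals $R_1$ and $R_2$ of the two maximal parabolic subgroups containing $H$. Let $1\neq U\leq P$ be $A$-invariant. If $U\subseteq R_1\cup R_2$, then $U=R_1\cap R_2=Z(P)$. Otherwise $U$ contains a regular unipotent element, and so lies in only one Sylow $p$-subgroup of $G$. In both cases $N_G(U)\leq H$, although $H$ does not control $p$-fusion.

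In this example $|A|$ divides the order of $\Aut_G(R_1)$. This suggests the following question, which we have not been able to settle. An affirmative answer obtained by local methods would remove CFSG from Theorem \ref{D}.

\begin{questionn}
Let $p$ be odd and let $\cH\subseteq\cF$ be saturated fusion systems on a $p$-group $P$. Let $A\leq\Aut(P)$ be a $p'$-group that preserves $\cF$ and has order coprime to $|\Aut_\cF(Q)|$ for every $Q\leq P$. If $\cH$ and $\cF$ agree on all $A$-invariant subgroups of $P$, must $\cH=\cF$?
\end{questionn}

\end{document}
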